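\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\e}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\allowdisplaybreaks

\begin{document}
\title{Boundary Harnack Principle on Hyperbolic Graphs without a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the Gromov hyperbolic graphs of bounded degree that satisfy the boundary Harnack principle at infinity, and deduce that this principle is a quasi-isometry invariant. For planar graphs, and for visual graphs whose boundary has conformal dimension less than $2$, it follows that Ancona's identification of the Martin boundary with the Gromov boundary needs only transience in place of non-amenability. The number $2$ is sharp.
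\end{abstract}

\section*{Introduction}

On a Gromov hyperbolic graph, one expects a random walk that is conditioned to reach a distant vertex to stay close to a geodesic. Two estimates express this. Write $F(x,y)$ for the probability that the walk started at $x$ ever visits $y$.
\begin{enumerate}
\item
\emph{Ancona's inequality} states that, for every vertex $z$ on a geodesic from $x$ to $y$,
\[ F(x,y)\le C\,F(x,z)F(z,y). \]
\item
The \emph{boundary Harnack principle at infinity} states that two positive functions $u,v$ which are harmonic in a half-space, and vanish at infinity there, satisfy
\[ \frac{u(a)}{u(a')}\le A\,\frac{v(a)}{v(a')} \]
for all $a,a'$ in a slightly smaller half-space, with $A$ independent of the half-space.
\end{enumerate}

Ancona (\cite{Anc87,Anc88}) proved such estimates on hyperbolic graphs of bounded degree that are non-amenable, that is, have a spectral gap. He deduced that the Martin boundary of such a graph is its Gromov boundary. See \cite[Section 27]{Woe00}, and \cite{KL22} for metric measure spaces under a similar coercivity assumption. Non-amenability is a real restriction: for a visual hyperbolic graph, it amounts to uniform perfectness of the boundary (\cite{MR18}).

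Less is known without a spectral gap. On trees, transience is enough (\cite{Car72}). On bounded degree plane triangulations, the Martin boundary is described by circle packings and square tilings (\cite{ABGN16,HP17}). Georgakopoulos (\cite[Corollary 1.2]{Geo16}) identified the Gromov and Martin boundaries of certain non-amenable plane graphs with several circle boundaries, and in \cite[Section 8]{Geo16} he left open whether non-amenability is needed. Carmesin, Federici and Georgakopoulos (\cite{CFG17}) showed that amenable hyperbolic graphs can behave in unexpected ways. Their example is transient, yet it has a single boundary point and no transient subtree.

Here we give a necessary and sufficient condition for (ii) on an arbitrary hyperbolic graph of bounded degree. The condition is a weighted Poincar\'e inequality for cutoff functions between half-spaces. It shows that (ii) is stable under quasi-isometries and bounded changes of the conductances, whereas on general graphs even the Liouville property is unstable (\cite{Lyo87}). This characterization, Theorem \ref{thm:main}, is our main result. Its geometric consequences are as follows.

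\begin{theorem}\label{thm:intro}
Let $X$ be a transient Gromov hyperbolic graph of bounded degree. Suppose that $X$ embeds quasi-isometrically in a Gromov hyperbolic graph $Y$ of bounded degree, for instance $Y=X$, such that
\begin{itemize}
\item[(a)] $Y$ is planar, or
\item[(b)] $Y$ is visual and $\partial Y$ has conformal dimension less than $2$.
\end{itemize}
Then Ancona's inequality and the boundary Harnack principle at infinity hold on $X$. The Martin compactification of $X$ is its Gromov compactification, and every boundary point is minimal.

On the other hand, there is a transient, visual, Gromov hyperbolic graph of bounded degree whose boundary has conformal dimension $2$, and whose Gromov boundary is neither its Martin boundary nor its Poisson boundary.
\end{theorem}

Conformal dimension means conformal Assouad dimension; see Section \ref{ssec:dim}. In (a), nothing is assumed about the faces, the ends or the embedding. This answers the question of Georgakopoulos as far as the Gromov and Martin boundaries are concerned. We do not consider his circle boundaries. An example of Benjamini recorded in \cite[Section 8]{Geo16} shows that the bound on the degrees cannot be dropped from (a).

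The final step of the proof is a version of the box argument of Bass and Burdzy (\cite{BB91}); see also \cite{DS20}. As in \cite{Aik01} and \cite{LSC14}, the decay that drives this argument comes from the interior of the region, so no absorption at the boundary is required. Super-exponential decay is likewise played against the Harnack inequality in \cite{GL13}. Our cutoff condition is modeled on the cutoff Sobolev inequalities used for the stability of Harnack inequalities in \cite{BB04,BM18}.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:cond} we introduce the conditions on the graph and prove their stability. In Section \ref{sec:cap} we verify them for planar graphs, for boundaries of small dimension, and for non-amenable graphs. Section \ref{sec:BHP} contains the proof of the boundary Harnack principle, and Section \ref{sec:ex} the example in dimension $2$.

\section{Preliminaries}\label{sec:prelim}

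\subsection{Networks and harmonic functions}

A \emph{network} is an infinite connected graph $X$ with degrees at most $D$ and symmetric conductances $c_{xy}\in[D^{-1},D]$ on its edges, for some $D\ge2$. Unit conductances give the simple random walk. We write $d$ for the graph distance and $B(z,r)$ for closed balls. The walk $(Z_t)$ has transition probabilities $p(x,y)=c_{xy}/c_x$, where $c_x=\sum_y c_{xy}$. For neighbors $x\sim y$ we have
\[ p(x,y)\ge\Lambda^{-1},\qquad \Lambda:=D^3. \]
Let $T_z\ge 0$ be the hitting time of $z$, and $\tau_S\ge0$ the exit time from $S$. Set
\[ \Delta f(x)=\sum_{y\sim x}c_{xy}\big(f(y)-f(x)\big),\qquad
\Gamma(f)(x)=\sum_{y\sim x}c_{xy}\big(f(y)-f(x)\big)^2. \]
Let $\e_S(f)$ be the sum of $c_{xy}(f(x)-f(y))^2$ over the edges $xy$ with at least one endpoint in $S$, and let $\e=\e_X$.

\begin{definition}
A function $u:X\to[0,\infty)$ is \emph{harmonic in $S$ and vanishes at infinity in $S$} if
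\begin{equation}\label{eq:vanish}
u(a)=\EE_a\big[u(Z_{\tau_S});\ \tau_S<\infty\big],\qquad a\in S.
\end{equation}
\end{definition}

If $X$ is transient, the Green function $G(x,y)=c_y^{-1}\sum_t\PP_x(Z_t=y)$ is symmetric and $F(x,y)=G(x,y)/G(y,y)$. The function $G(\cdot,y)$ is superharmonic, and it satisfies \eqref{eq:vanish} whenever $y\notin S$.

We use two elementary formulas. Picone's identity says that for $h_1,h_2>0$ and $f_1,f_2\in\R$,
\begin{equation}\label{eq:picone}
(h_1-h_2)\Big(\frac{f_1^2}{h_1}-\frac{f_2^2}{h_2}\Big)=(f_1-f_2)^2-h_1h_2\Big(\frac{f_1}{h_1}-\frac{f_2}{h_2}\Big)^2 .
\end{equation}
Caccioppoli's inequality says that if $w\ge0$ has finite support and $\Delta w\ge0$ on $\{\chi\neq0\}$, then
\begin{equation}\label{eq:cacc}
\e(\chi w)\le\sum_{xy}c_{xy}\,w(x)w(y)\big(\chi(x)-\chi(y)\big)^2 ,
\end{equation}
where the sum is over edges. Indeed, the right side minus the left side equals $\sum_x\chi^2w\,\Delta w$.

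\subsection{Hyperbolicity and half-spaces}

The Gromov product is $(a|b)_z=\frac12(d(z,a)+d(z,b)-d(a,b))$. From now on $X$ is \emph{hyperbolic}: for some integer $\delta\ge1$ and all vertices,
\[ (a|b)_z\ge\min\{(a|x)_z,(x|b)_z\}-\delta . \]
We refer to \cite{GH90,Vai05} for the Gromov compactification $X\cup\partial X$.

\begin{definition}
For $o,z\in X$ and an integer $k\ge0$, the \emph{half-space} $H_k=H_k(o,z)$ is
\[ H_k(o,z)=\{a\in X:(o|a)_z\le k\}=\{a\in X:(a|z)_o\ge d(o,z)-k\}. \]
For $K\ge k$, a \emph{cutoff function} for $H_k\subset H_K$ is a function $\varphi:X\to[0,1]$ that equals $1$ on $H_k$ and $0$ outside $H_K$.
\end{definition}

Thus $H_k$ consists of the vertices that lie behind $z$ as seen from $o$, up to an error $k$. It contains $B(z,k)$, and it is all of $X$ exactly when $d(o,z)\le k$. Once $o,z$ are fixed, we write $|a|=d(z,a)$. Constants never depend on $o$ and $z$.

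The function $a\mapsto(o|a)_z$ is $1$-Lipschitz. By the triangle inequality, it is non-decreasing along geodesics issuing from $z$ and non-increasing along geodesics issuing from $o$. Hence
\begin{equation}\label{eq:star}
H_k\text{ is star-shaped about }z,\qquad X\setminus H_k\text{ is star-shaped about }o.
\end{equation}
In particular, if $v\ge0$ on $X$ and $\Delta v\le0$ on $H_k$, then
\begin{equation}\label{eq:harnack}
\Lambda^{-|a|}v(z)\le v(a)\le\Lambda^{|a|}v(z),\qquad a\in H_k .
\end{equation}

We need a finer measure of the position of a vertex relative to the half-spaces. Let $\epsilon=1/(5\delta)$. Let $\psi(a)$ be the infimum of $\sum_{i=1}^N e^{-\epsilon(a_{i-1}|a_i)_z}$ over all sequences $o=a_0,\dots,a_N=a$ with $N\ge1$. The standard estimate for this chain construction (\cite[Proposition 5.16]{Vai05}) gives
\begin{equation}\label{eq:psi}
\tfrac12e^{-\epsilon(o|a)_z}\le\psi(a)\le e^{-\epsilon(o|a)_z},\qquad|\psi(a)-\psi(b)|\le e^{-\epsilon(a|b)_z}.
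\end{equation}
In particular, $|\psi(a)-\psi(b)|\le e^{-\epsilon(|a|-1)}$ if $a\sim b$. Put $\sigma_k=e^{-\epsilon k}/8$, and let $k^*$ be the least integer with $e^{-\epsilon(k^*-1)}\le\sigma_k$. Then $k^*\ge k+2$ and
\begin{equation}\label{eq:levels}
H_k\subset\{\psi\ge4\sigma_k\},\qquad\{\psi>\sigma_k\}\subset H_{k^*-1}.
\end{equation}

\section{Conditions on the network}\label{sec:cond}

\subsection{Escape probabilities and cutoff functions}

\begin{definition}
Each of the following conditions asks that for every $k\ge0$ there exist $K\ge k$ and $C\in(1,\infty)$ such that the stated property holds for all $o,z\in X$.
\begin{itemize}
\item[(BHP)] If $u,v$ are positive and harmonic in $H_K$ and vanish at infinity in $H_K$, then
\[ \frac{u(a)}{u(a')}\le C\,\frac{v(a)}{v(a')},\qquad a,a'\in H_k. \]
\item[(E)] $\PP_a(\tau_{H_K}<T_z)\le1-C^{-1}$ for all $a\in H_k$.
\item[(CS)] There is a cutoff function $\varphi$ for $H_k\subset H_K$ such that, for all finitely supported $f$,
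\[ \sum_{x}f(x)^2\,\Gamma(\varphi)(x)\le C\big(\e_{H_K}(f)+f(z)^2\big). \]
\item[(Cap)] There is a cutoff function $\varphi$ for $H_k\subset H_K$ with $\e(\varphi)\le C$.
\end{itemize}
\end{definition}

We will show that the first three conditions are equivalent, and that the fourth implies them. We begin with the two short implications.

\begin{lemma}\label{lem:BHPtoE}
\emph{(BHP)} implies \emph{(E)}.
\end{lemma}

\begin{proof}
Given $k$, let $K,C$ be as in (BHP), and set $\tau=\tau_{H_{K+1}}$. We may assume that $d(o,z)>K+1$, since otherwise $\tau=\infty$. Let $z'$ be the vertex with $|z'|=K+1$ on a geodesic from $z$ to $o$, so that $z'\in H_{K+1}\setminus H_K$. The functions
\[ u(a)=\PP_a(\tau<\infty),\qquad v(a)=\PP_a(T_{z'}<\tau) \]
are positive in $H_K$, and they satisfy \eqref{eq:vanish} there by the strong Markov property. Since $u(z)\le1$ and $v(z)\ge\Lambda^{-K-1}$, we get $u\le C\Lambda^{K+1}v$ on $H_k$. From $z'$, the walk follows the geodesic back to $z$ with probability at least $\Lambda^{-K-1}$. So, for $a\in H_k$,
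\[ \PP_a(\tau<T_z)\le u(a)\le C\Lambda^{2K+2}\,\PP_a(T_z<\tau). \]
The two events are disjoint, and (E) follows with $K+1$ in place of $K$.
\end{proof}

\begin{lemma}\label{lem:EtoCS}
\emph{(E)} implies \emph{(CS)}.
\end{lemma}

\begin{proof}
Given $k$, let $K,C$ be as in (E), and set $g(a)=\PP_a(\tau_{H_K}<T_z)$. Then $\varphi=\min\{1,C(1-g)\}$ is a cutoff function for $H_k\subset H_K$, and $\Gamma(\varphi)\le C^2\Gamma(g)$.

The function $g$ is harmonic in $H_K\setminus\{z\}$ and equals $1$ outside $H_K$. Hence $h=1+2g-g^2\in[1,2]$ satisfies
\[ -\Delta h=-2(1-g)\Delta g+\Gamma(g)=\Gamma(g)\qquad\text{on }X\setminus\{z\}. \]
Moreover, $h$ is constant along every edge that does not meet $H_K$. If $f$ has finite support and $f(z)=0$, summation by parts and \eqref{eq:picone} give
\[ \sum_xf^2\,\Gamma(g)\le2\sum_x\frac{f^2}{h}(-\Delta h)\le2\,\e_{H_K}(f). \]
For general $f$, apply this to $f-f(z)\mathbf 1_{\{z\}}$ and use $\Gamma(g)(z)\le D^2$.
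\end{proof}

\subsection{Quasi-isometries}

\begin{proposition}\label{prop:qi}
Let $\Phi:X\to X'$ be a quasi-isometric embedding between hyperbolic networks.
\begin{enumerate}
\item If $X'$ satisfies \emph{(Cap)}, then so does $X$.
\item If $\Phi$ is a quasi-isometry and $X'$ satisfies \emph{(CS)}, then so does $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the stability of quasi-geodesics (\cite[Chapter 5]{GH90}), there is an integer $\lambda$ with
\[ \lambda^{-1}(o|a)_z-\lambda\le(\Phi o|\Phi a)_{\Phi z}\le\lambda(o|a)_z+\lambda . \]
Write $H'_j=H_j(\Phi o,\Phi z)$. Let $\varphi'$ be the cutoff function for $H'_{\lambda k+\lambda}\subset H'_{K'}$ that the hypothesis provides. Then $\varphi=\varphi'\circ\Phi$ is a cutoff function for $H_k\subset H_{\lambda(K'+\lambda)}$. Neighbors in $X$ have images at bounded distance, so for some constant $r$,
\begin{equation}\label{eq:qi}
\Gamma(\varphi)(x)\le C\sum_{x'\in B(\Phi x,r)}\Gamma(\varphi')(x').
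\end{equation}
Each $x'$ occurs for a bounded number of $x$. Summing over $x$ proves (i).

For (ii), let $\Psi$ be a quasi-inverse of $\Phi$. Let $f$ have finite support, so that $f'=f\circ\Psi$ has finite support. For $x'$ as in \eqref{eq:qi}, the vertex $\Psi x'$ is within a bounded distance $r'$ of $x$, so $f(x)^2\le2f'(x')^2+C\e_{B(x,r')}(f)$. We sum over those $x$ with $\Gamma(\varphi)(x)\neq0$ and use that $\Gamma(\varphi')$ is bounded. If $K$ is large enough, this gives
\begin{align*}
\sum_xf^2\,\Gamma(\varphi)&\le C\sum_{x'}f'^2\,\Gamma(\varphi')+C\e_{H_K}(f)\\
&\le C'\big(\e_{H'_{K'}}(f')+f'(\Phi z)^2+\e_{H_K}(f)\big).
\end{align*}
For $K$ large, the images under $\Psi$ of the endpoints of an edge meeting $H'_{K'}$ are joined in $H_K$ by a path of bounded length. Each edge of $X$ lies on a bounded number of these paths. Hence $\e_{H'_{K'}}(f')\le C\e_{H_K}(f)$. Similarly, $f'(\Phi z)^2\le2f(z)^2+C\e_{H_K}(f)$.
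\end{proof}

\section{Capacity estimates and escape probabilities}\label{sec:cap}

\subsection{Paths that leave a half-space}

The next lemma says that a path which leaves a half-space is at bounded effective resistance from $z$, however far from $z$ it runs. It is a lower bound of Loewner type; compare the estimates for hyperbolic fillings in \cite{Lin16}.

\begin{lemma}\label{lem:cross}
For every $k$ there is a constant $C$ with the following property. Let $P$ be a finite path from $H_k$ to $X\setminus H_{k^*}$. Then there is a random geodesic $\gamma$ from $z$ to a vertex of $P\cap(H_{k^*}\setminus H_k)$ such that
\[ \sum_{b\in X}\PP(b\in\gamma)^2\le C. \]
\end{lemma}

\begin{proof}
Choose $t$ uniformly in $(2\sigma_k,3\sigma_k)$. Let $a$ be the first vertex of $P$ with $\psi(a)\le t$, and let $\gamma$ be a geodesic from $z$ to $a$. By \eqref{eq:levels}, the vertex $a$ exists and is not in $H_k$. Its predecessor is in $H_{k^*-1}$, so $a\in H_{k^*}$.

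We have $|\psi(a)-t|\le e^{-\epsilon(|a|-1)}$. If $b\in\gamma$, then $(a|b)_z=|b|$, so $|\psi(b)-t|\le3e^{-\epsilon|b|}$. Therefore $\PP(b\in\gamma)\le6e^{-\epsilon|b|}/\sigma_k$. Also, $\sum_{|b|=m}\PP(b\in\gamma)\le1$ for each $m$. So the sum in the lemma is at most $6\sigma_k^{-1}\sum_m e^{-\epsilon m}$.
\end{proof}

\begin{proposition}\label{prop:CaptoE}
\emph{(Cap)} implies \emph{(E)}.
\end{proposition}

\begin{proof}
Given $k$, let $\varphi$ be a cutoff function for $H_{k^*}\subset H_K$ as in (Cap). For $R,s>0$, put
\[ g_R(a)=\PP_a\big(\tau_{H_K}<\min\{T_z,\tau_{B(z,R)}\}\big),\qquad h=1+s-g_R . \]
The function $h$ takes its maximal value $1+s$ at $z$ and outside $B(z,R)$, and it is harmonic at the remaining vertices of $H_K$. So $\sum_x\varphi^2(-\Delta h)/h\ge0$, and this sum is finite. We sum by parts and use \eqref{eq:picone}, together with $(\log t)^2\le(t-1)^2/t$. This gives
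\begin{equation}\label{eq:log}
\sum_{xy:\ x,y\in H_{k^*}}c_{xy}\big(\log h(x)-\log h(y)\big)^2\le\e(\varphi)\le C.
\end{equation}

Let $a\in H_k$ with $g_R(a)>0$. The component of $\{g_R\ge g_R(a)\}$ that contains $a$ lies in $B(z,R)\setminus\{z\}$. By the maximum principle it is not contained in $H_K$. So there is a path from $a$ to $X\setminus H_K$ on which $h\le h(a)$. Let $\gamma$ be the random geodesic of Lemma \ref{lem:cross} for this path. It lies in $H_{k^*}$ by \eqref{eq:star}, and
\[ \log\frac{1+s}{h(a)}\le\sum_{xy\in\gamma}|\log h(x)-\log h(y)| . \]
Take expectations. By the Cauchy--Schwarz inequality, Lemma \ref{lem:cross} and \eqref{eq:log}, the left side is at most a constant $C'$. Letting $s\to0$ and $R\to\infty$ gives $\PP_a(\tau_{H_K}<T_z)\le1-e^{-C'}$.
\end{proof}

\subsection{Planar graphs}

\begin{proposition}\label{prop:planar}
Every planar hyperbolic network satisfies \emph{(Cap)}.
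\end{proposition}

\begin{proof}
We use the conjugate function from the theory of square tilings (\cite{BSST40,BS96}). Given $k$, set $l=k+\delta$ and $K=l^*$. We may assume that $d(o,z)>K$, since otherwise $\varphi=1$ will do. Let $R>d(o,z)$. On the subgraph induced by $B(z,R)$, let $\varphi_R$ minimize the energy among the functions that equal $1$ on $H_k$ and $0$ outside $H_K$. Let $I>0$ be its energy. It suffices to bound $I$ independently of $R$, because a subsequential limit of the $\varphi_R$ is then the required cutoff function.

The current $i(x,y)=c_{xy}(\varphi_R(x)-\varphi_R(y))$ is a flow of strength $I$, and $\sum_ei(e)^2\le DI$. Add to the subgraph a geodesic from $o$ to each vertex of $B(z,R)\setminus H_K$. By \eqref{eq:star}, the parts of the resulting graph inside $H_k$ and outside $H_K$ are both connected. Contract them to vertices $\mathbf s$ and $\mathbf t$, and delete the loops. We obtain a finite connected planar multigraph, which we draw on the sphere, and a flow $i$ from $\mathbf s$ to $\mathbf t$.

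The divergence of $i$ at each vertex is a multiple of $I$. So there is a function $\theta$ from the faces to the circle $\R/I\mathbb Z$ that increases by $i(e)$ from the right to the left of each oriented edge $e$. Associate with $e$ the closed arc of signed length $i(e)$ that joins these two values. For a vertex $v\ne\mathbf s,\mathbf t$, let $J_v$ be the union of the arcs of the edges at $v$. It is a connected set of length at most
\[ m(v)=\sum_{e\ni v}|i(e)|,\qquad\text{and}\qquad\sum_vm(v)^2\le2D^2I . \]
If $v\sim v'$, then $J_v$ meets $J_{v'}$.

The set $W=B(z,l+1)\setminus H_k$ lies in $H_K$ and has at most $N=D^{l+2}$ elements. Pick a point $\theta_v\in J_v$ for each $v\in W$. Then pick $\theta_0$, not a value of $\theta$, at distance at least $I/(3N)$ from all these points. The signed number of times that the arc of $e$ covers $\theta_0$ defines an integer flow of strength one from $\mathbf s$ to $\mathbf t$. Indeed, the arcs around a vertex form a loop whose degree is the divergence of $i$ divided by $I$. The support of this flow contains a simple path from $\mathbf s$ to $\mathbf t$. This is a path $P$ in $B(z,R)$ from $H_k$ to $X\setminus H_K$, with $\theta_0\in J_v$ at each of its interior vertices $v$.

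Apply Lemma \ref{lem:cross} to $P$, with $l$ in place of $k$. The geodesic $\gamma$ ends at a vertex $a\in P\cap(H_K\setminus H_l)$, and $|a|\ge(o|a)_z>l$. The vertex $b\in\gamma$ with $|b|=l+1$ satisfies
\[ (o|b)_z\ge\min\{(o|a)_z,|b|\}-\delta>k . \]
So $b\in W$, and the part of $\gamma$ from $b$ to $a$ lies in $B(z,R)\cap(H_K\setminus H_k)$. Along this part, the sets $J_v$ form a chain from $\theta_b$ to $\theta_0$. Therefore
\[ \frac I{3N}\le\EE\sum_{v\in\gamma\setminus H_k}m(v)\le C\Big(\sum_vm(v)^2\Big)^{1/2}\le C'\sqrt I . \]
This bounds $I$.
\end{proof}

\subsection{Boundaries of dimension less than two}\label{ssec:dim}

In this subsection we fix a base point $z_0$ and write $|x|=d(z_0,x)$ and $(\cdot|\cdot)=(\cdot|\cdot)_{z_0}$. The product extends to $X\cup\partial X$, where the hyperbolicity inequality holds with $2\delta$. A \emph{visual metric} on $\partial X$ is a metric comparable to a positive power of $e^{-(\xi|\xi')}$. The graph is \emph{visual} if there is a constant $L$ such that for each $x\in X$ some $\xi\in\partial X$ satisfies $(x|\xi)\ge|x|-L$.

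\begin{definition}
The \emph{conformal dimension} of $\partial X$ is the infimum of the numbers $\alpha\ge0$ for which there are a constant $C$ and a metric $\varrho$ on $\partial X$, quasisymmetrically equivalent to a visual metric, such that each $\varrho$-ball of radius $r$ is covered by at most $C(r/s)^\alpha$ balls of radius $s$, for $0<s\le r$.
\end{definition}

We use quasisymmetry in the following form. For each $j$ there is a $C$, and conversely for each $C$ there is a $j$, such that the corresponding implication holds in
\begin{equation}\label{eq:qs}
(\xi|\xi_1)\ge(\xi|\xi_2)-j\quad\Longleftrightarrow\quad\varrho(\xi,\xi_1)\le C\varrho(\xi,\xi_2).
\end{equation}

\begin{proposition}\label{prop:dim}
If $X$ is visual and $\partial X$ has conformal dimension less than $2$, then $X$ satisfies \emph{(Cap)}.
\end{proposition}

\begin{proof}
As in \cite{BP03}, we extend Lipschitz functions from the boundary to the graph. Some care is needed because $\partial X$ need not be uniformly perfect. Fix $\varrho$ and $\alpha<2$ as in the definition.

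\emph{Step 1: counting edges.} Choose sets $N_0\subset N_1\subset\dots\subset\partial X$ such that $N_j$ is maximal subject to $(\xi|\xi')\le j$ for distinct $\xi,\xi'\in N_j$. Since $X$ is visual, each vertex $x$ has a point $\xi_x\in N_{|x|}$ with $(x|\xi_x)\ge|x|-O(1)$. For an edge $xy$ it follows that
\begin{equation}\label{eq:net}
(\xi_x|\xi_y)\ge|x|-O(1),\qquad\text{and}\qquad(\xi_x|\xi_y)\le|x|+1\ \text{ if }\xi_x\neq\xi_y .
\end{equation}
We claim that for a $\varrho$-ball $U$ of radius $s$, only $O(1)$ edges $xy$ satisfy $\xi_x\in U$ and $s<\varrho(\xi_x,\xi_y)\le2s$. Let $xy$ and $x'y'$ be two such edges. Then $\xi_{x'}$ and $\xi_{y'}$ are within distance $4\varrho(\xi_x,\xi_y)$ of $\xi_x$. By \eqref{eq:qs} and \eqref{eq:net}, their products with $\xi_x$ are at least $|x|-O(1)$. Hence $|x'|\ge(\xi_{x'}|\xi_{y'})-1\ge|x|-O(1)$. By symmetry $|x'|=|x|+O(1)$. It follows that $(x|x')\ge|x|-O(1)$, so $d(x,x')=O(1)$. This proves the claim.

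\emph{Step 2: the case $o=z_0$.} Let $m=|z|-k$, which we may assume to be positive. Then $H_k=\{x:(x|z)\ge m\}$, and there is a constant $L_1$ with $(\xi_x|z)\ge m-L_1$ for all $x\in H_k$. Put
\[ A=\{\xi:(\xi|z)\ge m-L_1\},\qquad A'=\{\xi:(\xi|z)<m-L_1-2\delta\}. \]
Then $(\zeta|\zeta')\le m$ for $\zeta\in A$ and $\zeta'\in A'$. If $A'$ is empty, let $f=1$ on $\partial X$. Otherwise $r=\varrho(A,A')$ is positive, and we let $f=(1-\varrho(\cdot,A)/r)_+$. Define
\[ \varphi(x)=f(\xi_x)\,\mathbf 1_{\{|x|\ge m\}} . \]
Clearly $\varphi=1$ on $H_k$. If $\varphi(x)\ne0$, then $\xi_x\notin A'$ and $|x|\ge m$, so $(x|z)\ge m-O(1)$. Thus $\varphi$ vanishes outside $H_K$ for some $K=k+O(1)$.

Consider the edges $xy$ with $\varphi(x)\neq0$. If $|y|<m$, then $|x|=m$ and $d(x,z)\le k+O(1)$, so there are boundedly many such edges. The other edges contribute nothing to the energy if $A'$ is empty. If $A'$ is not empty, pick $\zeta\in A$ and $\zeta'\in A'$ with $\varrho(\zeta,\zeta')\le2r$. The products of $\xi_x$ and $\xi_y$ with $\zeta$ are at least $m-O(1)$. By \eqref{eq:qs}, both points lie in the ball of radius $C_1r$ about $\zeta$, for a constant $C_1$. By Step 1, for $s=2^{-i}C_1r$ at most $C2^{i\alpha}$ of these edges have $s<\varrho(\xi_x,\xi_y)\le2s$. Since $f$ is $r^{-1}$-Lipschitz,
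\[ \e(\varphi)\le C+C\sum_{i\ge0}2^{i\alpha}\,2^{-2i}\le C' . \]

\emph{Step 3: general $o$.} Let $K(k)\ge k$ be the constant of Step 2. Put $K_1=K(k+\delta)+\delta$. If $(o|z_0)_z>K_1$, then hyperbolicity at $z$ gives
\[ H_k(o,z)\subset H_{k+\delta}(z_0,z),\qquad H_{K(k+\delta)}(z_0,z)\subset H_{K_1}(o,z). \]
So Step 2 provides a cutoff function of bounded energy for $H_k(o,z)\subset H_{K_1}(o,z)$.

Now suppose that $(o|z_0)_z\le K_1$. Put $K_2=K(2\delta)+\delta$ and $K=K_1+K_2+1$. We may assume that $d(o,z)>K$. Let $z'$ be the vertex at distance $K$ from $z$ on a geodesic from $z$ to $o$. For every $a$,
\[ (z|a)_{z'}=K-(z'|a)_z,\qquad\min\{K,(o|a)_z\}-\delta\le(z'|a)_z\le(o|a)_z . \]
Hence $X\setminus H_K(o,z)\subset H_\delta(z,z')$. Also, $H_{K_2}(z,z')$ is disjoint from $H_{K_1}(o,z)$, which contains $z_0$ and $H_k(o,z)$. In particular $(z|z_0)_{z'}>K_2$. So the first case applies to the pair $(z,z')$, and gives a cutoff function $\varphi'$ of bounded energy for $H_\delta(z,z')\subset H_{K_2}(z,z')$. Take $\varphi=1-\varphi'$.
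\end{proof}

\subsection{Non-amenable graphs}

We return to the notation $|a|=d(z,a)$. The following proposition shows that the results of the next section contain Ancona's theorem for networks.

\begin{proposition}\label{prop:nonamen}
Every non-amenable hyperbolic network satisfies \emph{(E)}.
\end{proposition}

\begin{proof}
There is a $\rho<1$ with $\PP_x(Z_t=y)\le C\rho^t$ for all $x,y,t$; see \cite[Section 10]{Woe00}. So the expected time spent in $B(z,m)$ is at most $\sum_t\min\{1,CD^{m+1}\rho^t\}\le C'(m+1)$. Let $K=\max\{k^*,R\}$ and $a\in H_k$. If the walk leaves $H_K$ before it visits $B(z,R)$, then by \eqref{eq:levels} its steps from vertices outside $B(z,R)$ change $\psi$ by at least $3\sigma_k$ in total. By Markov's inequality, this has probability at most
\[ \frac{C'}{3\sigma_k}\sum_{m>R}(m+1)e^{-\epsilon(m-1)}\le\frac12 \]
for a suitable $R=R(k)$. From $B(z,R)$, the walk goes straight to $z$ with probability at least $\Lambda^{-R}$. Hence $\PP_a(\tau_{H_K}<T_z)\le1-\frac12\Lambda^{-R}$.
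\end{proof}

\section{Boundary Harnack principle}\label{sec:BHP}

\subsection{Reduction to a one-sided estimate}

\begin{theorem}\label{thm:onesided}
Suppose that $X$ satisfies \emph{(CS)}. For every $k$ there is a constant $A$ such that the following holds for all $o,z$, with $K=k^*$. Let $u\ge0$ be harmonic in $H_K$ and vanish at infinity in $H_K$. Let $v\ge0$ on $X$, with $\Delta v\le0$ on $H_K$. Then
\[ u(a)\,v(z)\le A\,u(z)\,v(a),\qquad a\in H_k. \]
\end{theorem}

We prove this theorem in Section \ref{ssec:proof}. First we derive its consequences.

\begin{theorem}\label{thm:main}
On a hyperbolic network, the conditions \emph{(BHP)}, \emph{(E)} and \emph{(CS)} are equivalent. If they hold on one network, they hold on every network quasi-isometric to it. They follow from \emph{(Cap)}, and they follow from non-amenability.
\end{theorem}

\begin{proof}
Theorem \ref{thm:onesided}, applied to $(u,v)$ and to $(v,u)$, shows that (CS) implies (BHP). Lemmas \ref{lem:BHPtoE} and \ref{lem:EtoCS} close the cycle. The other assertions follow from Propositions \ref{prop:qi}, \ref{prop:CaptoE} and \ref{prop:nonamen}.
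\end{proof}

\begin{theorem}\label{thm:martin}
Let $X$ be a transient hyperbolic network that satisfies \emph{(BHP)}.
\begin{enumerate}
\item For every $k$ there is a constant $C_k$ such that $(x|y)_z\le k$ implies
\begin{equation}\label{eq:ancona}
F(x,z)F(z,y)\le F(x,y)\le C_k\,F(x,z)F(z,y).
\end{equation}
\item The identity of $X$ extends to a homeomorphism from $X\cup\partial X$ onto the Martin compactification, and every boundary point is minimal. In particular, the walk converges almost surely to a point of $\partial X$, and $\partial X$ with the exit measure is the Poisson boundary.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first inequality is the Markov property. The second is equivalent to
\[ G(y,x)\,G(z,z)\le C_k\,G(z,x)\,G(y,z). \]
Note that $y\in H_k(x,z)$. If $d(x,z)>k^*$, then $x\notin H_{k^*}(x,z)$, and we apply Theorem \ref{thm:onesided} to $u=G(\cdot,x)$ and $v=G(\cdot,z)$. If $d(x,z)\le k^*$, then superharmonicity gives $G(x,y)\le\Lambda^{k^*}G(z,y)$ and $G(z,z)\le\Lambda^{k^*}G(x,z)$.

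(ii) The scheme is that of \cite{Anc87}, but we cannot use any decay of the Green function. Fix $z_0$ and let $M(a,y)=F(a,y)/F(z_0,y)$ be the Martin kernel. Say that a function $h$ \emph{lies over} $\xi\in\partial X$ if it is a pointwise limit of $M(\cdot,y_n)$ for some sequence $y_n\to\xi$. By compactness, every point of the Martin boundary lies over some $\xi$, and some point lies over each $\xi$.

Fix $\xi$ and a geodesic ray $(z_j)$ from $z_0$ to $\xi$. Let $h$ lie over $\xi$, with sequence $(y_n)$. For fixed $j$ and large $n$, we have $(z_0|y_n)_{z_j}\le\delta$. If $j>d(z_0,a)+2\delta$, then $(z_0|a)_{z_j}>2\delta$, and hence $(a|y_n)_{z_j}\le2\delta$. So \eqref{eq:ancona} gives, with $C=C_{2\delta}$,
\begin{gather}
C^{-1}M(a,z_j)\le h(a)\le C\,M(a,z_j),\qquad j>d(z_0,a)+2\delta,\label{eq:M1}\\
h(z_j)F(z_0,z_j)\ge C^{-1},\qquad j\ge0.\label{eq:M2}
\end{gather}
Next, let $h'$ lie over $\xi'\ne\xi$, with sequence $(y'_n)$. The products $(z_j|y_n')_{z_0}$ are bounded, so \eqref{eq:ancona} gives $h'(z_j)\le C'F(z_j,z_0)$, where $C'$ does not depend on $j$. Now $F(z_0,z_j)F(z_j,z_0)$ is at most the probability that the walk from $z_0$ visits $z_0$ at some time $t\ge j$. By transience,
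\begin{equation}\label{eq:M3}
h'(z_j)F(z_0,z_j)\to0\qquad\text{as }j\to\infty .
\end{equation}

By the Poisson--Martin representation (\cite[Section 24]{Woe00}), $h$ is an average of minimal points $h'$ of the Martin boundary with respect to a probability measure. Each of them satisfies $h'(z_j)F(z_0,z_j)\le h'(z_0)=1$. If no minimal point lay over $\xi$, then \eqref{eq:M3} and dominated convergence would contradict \eqref{eq:M2}. So some minimal $h_\xi$ lies over $\xi$. By \eqref{eq:M1} we have $h\le C^2h_\xi$, and hence $h=h_\xi$.

Thus $M(\cdot,y)\to h_\xi$ as $y\to\xi$, and the identity extends to a continuous surjection between the two compactifications. It is injective by \eqref{eq:M2} and \eqref{eq:M3}. The last assertion follows from the convergence of the walk in the Martin compactification (\cite[Section 24]{Woe00}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
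The graph $Y$ satisfies (Cap) by Proposition \ref{prop:planar} or \ref{prop:dim}. So does $X$, by Proposition \ref{prop:qi}(i). Now apply Theorems \ref{thm:main} and \ref{thm:martin}. The last assertion is Theorem \ref{thm:example} below.
\end{proof}

\subsection{Proof of Theorem \ref{thm:onesided}}\label{ssec:proof}

Assume (CS) and fix $o,z$. The following lemma takes the place of the spectral gap.

\begin{lemma}\label{lem:thin}
There are constants $n_0\ge1$ and $A_1$ with the following property. Let $n\ge n_0$ and $s>0$. Let $w\ge0$ have finite support, and suppose that
\[ w(a)\le\Lambda^{|a|}\text{ on }X,\qquad w=0\text{ on }B(z,n),\qquad\Delta w\ge0\text{ on }\{\psi>s\}. \]
Then $w(a)\le\Lambda^{-4n}$ whenever $|a|=n+1$ and $\psi(a)>s+A_1e^{-\epsilon n/2}$.
\end{lemma}

\begin{proof}
Let $K_0$ be the value of $K$ in (CS) for $k=0$. Let $E(t)$ be the energy of $w$ on the edges with both endpoints in $\{\psi>t\}$. For $m\ge1$, set
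\[ h_m=e^{-\epsilon(m-K_0-1)},\qquad W_m=\sum_{|x|\le m}w(x)^2 . \]
Then $W_m=0$ for $m\le n$, and $W_m\le D^{m+1}\Lambda^{2m}\le\Lambda^{3m}$ for all $m$. We claim that there is a constant $\theta\in(0,1)$ such that
\begin{equation}\label{eq:hole}
E(t+4h_m)\le\theta E(t)+W_m,\qquad t\ge s,\ m\ge1 .
\end{equation}

Write $h=h_m$. For each $b$ with $|b|=m$, let $\varphi_b$ be the cutoff function for $H_0(z,b)\subset H_{K_0}(z,b)$ given by (CS). Then $\varphi_b(a)=1$ if $b$ lies on a geodesic from $z$ to $a$. The set
\[ S_b=\{a:(a|b)_z\ge m-K_0-1\} \]
contains $H_{K_0}(z,b)$ and all its neighbors. By \eqref{eq:psi}, $|\psi-\psi(b)|\le h$ on $S_b$. If $S_b$ meets $S_{b'}$, then $d(b,b')\le2(K_0+1+\delta)$. So the sets $S_b$ have bounded overlap.

For $|a|\ge m$, define
\[ \chi(a)=\max\{\varphi_b(a):|b|=m,\ \psi(b)>t+h\}, \]
with $\max\emptyset=0$. For $|a|<m$, let $\chi(a)=\mathbf 1_{\{\psi(a)>t+h\}}$. Then $\chi=0$ on $\{\psi\le t\}$ and $\chi=1$ on $\{\psi>t+2h\}$.

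Let $xy$ be an edge with $|x|,|y|\ge m$ and $\chi(x)>\chi(y)$, and let $b$ attain the maximum at $x$. Then $\chi(x)-\chi(y)\le\varphi_b(x)-\varphi_b(y)$. Moreover $y\in S_b$ and $\psi(y)\le t+2h$. So $b$ belongs to
\[ \mathcal B=\{b:|b|=m,\ t+h<\psi(b)\le t+3h\}. \]
Every other edge along which $\chi$ varies lies in $B(z,m)$. By \eqref{eq:cacc} and (CS),
\begin{align*}
E(t+4h)\le\e(\chi w)&\le CW_m+\sum_{b\in\mathcal B}\sum_xw^2\,\Gamma(\varphi_b)\\
&\le C'W_m+C'\sum_{b\in\mathcal B}\e_{H_{K_0}(z,b)}(w).
\end{align*}
For $b\in\mathcal B$ we have $S_b\subset\{t<\psi\le t+4h\}$. So the edges in the last sum are counted in $E(t)$ but not in $E(t+4h)$. By the bounded overlap,
\[ E(t+4h)\le C''\big(W_m+E(t)-E(t+4h)\big). \]
This gives \eqref{eq:hole} with $\theta=C''/(C''+1)$.

We now iterate \eqref{eq:hole}, using each level $m\ge n/2$ a large fixed number of times. Choose an integer $L$ with $\theta^{L/2}\le\Lambda^{-12}$, and put
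\[ m_j=\lceil n/2\rceil+\lfloor j/L\rfloor,\qquad t_j=s+4\sum_{i\ge j}h_{m_i},\qquad j\ge0 . \]
Then $t_0\le s+Ce^{-\epsilon n/2}$ and $E(t_j)\le\theta E(t_{j+1})+W_{m_j}$. If $m_j>n$, then $j\ge Lm_j/2$. Since $E(t_j)\le\e(w)<\infty$ for all $j$, we obtain
\[ E(t_0)\le\sum_{j\ge0}\theta^jW_{m_j}\le L\sum_{m>n}\Lambda^{-12m}\Lambda^{3m}\le L\Lambda^{-9n}. \]
Finally, let $|a|=n+1$ and $\psi(a)>t_0+e^{-\epsilon n}$. A neighbor $a'$ of $a$ with $|a'|=n$ has $\psi(a')>t_0$ and $w(a')=0$. So $w(a)^2\le DE(t_0)\le\Lambda^{-8n}$ if $n_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onesided}]
We run the box argument of \cite{BB91,Aik01} over the spheres about $z$. If $u(z)=0$, then $u=0$ on $H_K$ by \eqref{eq:harnack}. If $v(z)=0$, there is nothing to prove. So we normalize $u(z)=v(z)=1$.

Choose $n_1\ge n_0$, depending on $k$, with $(A_1+1)\sum_{n\ge n_1}e^{-\epsilon n/2}\le\sigma_k$. For $n\ge n_1$, define
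\begin{align*}
s_{n_1}&=\sigma_k,& s_{n+1}&=s_n+(A_1+1)e^{-\epsilon n/2},\\
\kappa_{n_1}&=\Lambda^{2n_1},&\kappa_{n+1}&=\kappa_n+\Lambda^{-n}.
\end{align*}
Then $\kappa_n\le\Lambda^{2n_1}+1$, and $H_k\subset\{\psi>s_n\}\subset H_K$ by \eqref{eq:levels}. So it suffices to show that, for all $n\ge n_1$,
\begin{equation}\label{eq:box}
u\le\kappa_nv\qquad\text{on }B(z,n)\cap\{\psi>s_n\}.
\end{equation}
For $n=n_1$ this follows from \eqref{eq:harnack}. Assume that it holds for some $n$. Let
\[ u_R(a)=\EE_a\big[u(Z_{\tau_{H_K}});\ \tau_{H_K}<\tau_{B(z,R)}\big]. \]
This function is non-negative, harmonic in $H_K\cap B(z,R)$, and zero outside $B(z,R)$. Hence $\Delta u_R\ge0$ on $H_K$. By \eqref{eq:vanish}, $u_R$ increases to $u$ as $R\to\infty$. Put
\[ w=(u_R-\kappa_nv)_+\,\mathbf 1_{\{\psi>s_n\}} . \]
Then $w$ has finite support, $w(a)\le\Lambda^{|a|}$ by \eqref{eq:harnack}, and $w=0$ on $B(z,n)$ by \eqref{eq:box}.

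We check that $\Delta w(x)\ge0$ if $\psi(x)>s_n+e^{-\epsilon n}$. This is clear if $w(x)=0$. If $w(x)>0$, then $|x|>n$, so all neighbors of $x$ lie in $\{\psi>s_n\}$. Therefore $\Delta w(x)\ge\Delta(u_R-\kappa_nv)(x)\ge0$.

Apply Lemma \ref{lem:thin} with $s=s_n+e^{-\epsilon n}$, and let $R\to\infty$. For $|a|=n+1$ and $\psi(a)>s_{n+1}$, we get
\[ u(a)\le\kappa_nv(a)+\Lambda^{-4n}\le\kappa_{n+1}v(a), \]
because $v(a)\ge\Lambda^{-n-1}$. This proves \eqref{eq:box} for $n+1$.
\end{proof}

\section{An example in dimension two}\label{sec:ex}

\begin{theorem}\label{thm:example}
There is a transient, visual, hyperbolic graph of bounded degree with the following properties. Its boundary has conformal dimension $2$. The simple random walk converges almost surely to one fixed boundary point. There is a non-constant bounded harmonic function.
\end{theorem}

Like the graph in \cite{CFG17}, ours consists of growing finite pieces of a space that combines the hyperbolic plane with a tree, strung along a ray. We choose the branching so that the dimension is exactly critical.

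\begin{proof}
\emph{Step 1: the graph.} The vertices of $X_0$ are the pairs $a=(I,w)$, where $I\subset[k,k+1)$ is a dyadic interval of length $2^{-n}$ and $w\in\{0,1\}^n$, with integers $k\ge0$ and $0\le n\le2^k$. We call $k$ the \emph{block} and $n$ the \emph{level} of $a$, and we let $x$ be the left endpoint of $I$. A horizontal edge joins $(I,w)$ to $(I',w)$ if $I$ and $I'$ are adjacent. If $n\ge1$, a vertical edge joins $(I,w)$ to the pair formed by the dyadic parent of $I$ and the word $w$ without its last letter. The degrees are at most $7$. Let $z_0=([0,1),\emptyset)$. The graph $X$ is obtained by attaching an infinite ray to each vertex of $X_0$.

\emph{Step 2: its geometry.} For $a,a'\in X_0$, let $\ell$ be the length of the common prefix of $w$ and $w'$. Let $m$ be the largest $j\le\ell$ such that $j=0$ or $|x-x'|\le2^{-j}$. We claim that
\begin{equation}\label{eq:dist}
d(a,a')=n+n'-2m+|x-x'|+O(1).
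\end{equation}
For the upper bound, pass through the ancestors at level $m$. For the lower bound, consider a path whose smallest level is $j$. Then $j\le\ell$, and the path has at least $n+n'-2j$ vertical edges and at least $2^j|x-x'|-1$ horizontal edges. This suffices if $j\le m$. If $j>m$, then $|x-x'|>2^{-m-1}$, so $(2^j-1)|x-x'|\ge2^{j-m-2}\ge2(j-m)-4$, which again suffices.

By \eqref{eq:dist}, $(a|a')_{z_0}=\min\{x,x'\}+m+O(1)$. In the space $\ell^\infty$ over the set of finite words, let $\iota(w)=\sum_{j=1}^n2^{-j}\mathbf e_{w_1\dots w_j}$. Put
\[ \pi(a)=2^{-x}\big(1,\iota(w)\big)\in\R\times\ell^\infty . \]
If $w\ne w'$, then $\|\iota(w)-\iota(w')\|=2^{-\ell-1}$. If $w=w'$ and $a\neq a'$, then $|x-x'|\ge2^{-\ell}$. It follows that, for $a\ne a'$,
\[ \|\pi(a)-\pi(a')\|\asymp2^{-\min\{x,x'\}}\max\big\{2^{-\ell},\min\{1,|x-x'|\}\big\}\asymp2^{-(a|a')_{z_0}} . \]
The triangle inequality for the norm now gives the hyperbolicity inequality at the base point $z_0$. So $X_0$ is hyperbolic, and $X$ is hyperbolic and visual. The boundary of $X$ consists of the ends of the attached rays and one point $\xi_\infty$, corresponding to $x\to\infty$. It is identified with $\pi(X_0)\cup\{0\}$, and the norm is a visual metric.

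A ball of radius $r$ in the image of $\iota$ is covered by $Cr/s$ balls of radius $s\le r$. The boundary lies in the cone over this image. Cut a ball of radius $r$ in the cone into $O(r/s)$ slices of width $s$ in the first coordinate. By scaling, each slice is covered by $Cr/s$ balls of radius $s$. Thus the conformal dimension of $\partial X$ is at most $2$.

\emph{Step 3: the Green function.} Let $g$ be the Green function with pole $z_0$ for the walk on $X_0$ killed on entering $\{x\ge R\}$. It has finite support, $\Delta g\ge0$ off $z_0$, and $\e(g)=g(z_0)$. The automorphisms of the rooted binary tree act on the words, so $g(I,w)=g(I)$ depends only on $I$. All constants below are independent of $R$.

Let $E_k$ be the energy of $g$ on the edges within block $k$ or between blocks $k$ and $k+1$, and let $V_k=\sum_{j\ge k}E_j$. Put $I_{k,n}=[k,k+2^{-n})$ and $b_k=g(I_{k,2^k})$. Let $\mathcal I_{k,n}$ consist of $I_{k+1,n}$ and the dyadic intervals of length $2^{-n}$ in $[k,k+1)$.

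There are $2^{j+1}$ edges between the vertices over $I_{k,j}$ and those over $I_{k,j+1}$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:vert}
|g(I_{k,n})-b_k|^2\le2^{-n}E_k,\qquad n\le2^k .
\end{equation}
The family $\mathcal I_{k,n}$ is a chain of $2^n$ steps, each carried by $2^n$ edges. So for $I\in\mathcal I_{k,n}$, the quantity $|g(I)-g(I_{k,n})|^2$ is at most the part of $E_k$ that comes from horizontal edges at level $n$. Therefore
\begin{equation}\label{eq:hor}
\sum_{n\le2^k}\ \max_{I\in\mathcal I_{k,n}}|g(I)-b_k|^2\le6E_k .
\end{equation}
Take $I=I_{k+1,n}$ in \eqref{eq:hor}, and use \eqref{eq:vert} for $k+1$. This yields $2^k|b_k-b_{k+1}|^2\le12E_k+4E_{k+1}$. Since $b_k=0$ for large $k$, summation gives
\[ 2^{k/2}|b_k|\le C\sum_{j\ge k}2^{-(j-k)/2}E_j^{1/2}. \]
With \eqref{eq:hor} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:hardy}
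S_k:=\sum_{n\le2^k}\ \max_{I\in\mathcal I_{k,n}}g(I)^2\le C\sum_{j\ge k}2^{-(j-k)/2}E_j .
\end{equation}
In particular $g(z_0)^2\le CV_0=Cg(z_0)$. So $V_0=g(z_0)\le C$, and $X_0$ is transient.

Apply \eqref{eq:cacc} with $\chi=\min\{1,(x-k)_+\}$, which vanishes at $z_0$. It varies only along edges counted in $E_k$. Among these, $4^n$ are horizontal at level $n$ and $4^n$ join levels $n-1$ and $n$, and along each of them $\chi$ varies by at most $2^{-n}$. Thus $V_{k+1}\le\e(\chi g)\le CS_k$. By \eqref{eq:hardy}, for every $L\ge1$,
\[ V_{k+L}\le C(V_k-V_{k+L})+C2^{-L/2}V_{k+L}. \]
Fix $L$ with $C2^{-L/2}\le\frac12$. Then $V_{k+L}\le\frac{2C}{2C+1}V_k$, so $V_k$ decays geometrically. So does $g(I_{k,0})\le S_k^{1/2}\le CV_k^{1/2}$. Letting $R\to\infty$, we find that the expected number of visits to level $0$ is finite.

\emph{Step 4: conclusion.} After the last visit to level $0$, the first letter of $w$ no longer changes. By symmetry, for the walk started at $z_0$ it takes each of its two values with probability $\frac12$. The probability that it is eventually $0$ is a bounded harmonic function of the starting point. Along the walk this function tends to $0$ or to $1$, each with probability $\frac12$, so it is not constant. Extended as a constant along each ray, it is harmonic on $X$.

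Excursions into the rays are almost surely finite, and deleting them from the walk on $X$ leaves the walk on $X_0$. Hence $X$ is transient. Since the blocks are finite, the walk converges to $\xi_\infty$. The exit measure on $\partial X$ is therefore a point mass, although the Poisson boundary is not trivial. So the conclusions of Theorem \ref{thm:martin}(ii) fail. By Proposition \ref{prop:dim} and Theorem \ref{thm:main}, the conformal dimension of $\partial X$ is exactly $2$.
\end{proof}

\end{document}
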